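\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
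\newcommand{\fm}{\mathfrak m}
\newcommand{\sfs}{\mathsf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\title[Moderate deviations on the whole range]{Moderate Deviations on the Whole Range for the Largest Eigenvalue of Deformed Gaussian Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain sharp logarithmic bounds for both tails of the largest eigenvalue of a Gaussian ensemble with an i.i.d.\ random diagonal, on every Airy scale $t=o(N^{2/3})$ beyond the typical fluctuations. Wang and Yang treated the window $t^3=o(\log N)$ for $\beta=2$, subpolynomial coupling and exponential moments. We allow every $\beta>0$, every nondegenerate diagonal law, and every coupling for which a typical diagonal entry is small compared with the Gaussian spectrum. Their phase diagram persists on polynomial scales, but two further phases appear: an outlier phase on the right and a Cram\'er phase on the left. The main step shows that the Tracy--Widom rates $\frac{2\beta}3t^{3/2}$ and $\frac\beta{24}t^3$ hold on the whole range $1\ll t\ll N^{2/3}$, uniformly over deterministic diagonals with a regular edge. The proof uses Dunkl operators and changes of variables.
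\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The largest eigenvalue of an additively deformed Gaussian matrix is well understood on two scales. At a regular edge it has Tracy--Widom fluctuations of order $N^{-2/3}$ \cite{LS}, while a large enough diagonal entry detaches it from the edge \cite{Peche}. Its macroscopic deviations obey large deviation principles; see \cite{McKenna} for the deformed model and \cite{BDG,DM,WZ} for the two tails of the undeformed one. Moderate deviations concern all the scales in between.

For the undeformed $\beta$-ensemble, write such a deviation as $tN^{-2/3}$. One expects the tail rates of the Tracy--Widom law \cite{RRV},
\begin{equation}\label{eq:TW}
 \cT_+(t)=\frac{2\beta}3t^{3/2}\quad\text{(right)},\qquad
 \cT_-(t)=\frac\beta{24}t^3\quad\text{(left)},
\end{equation}
to be valid for $1\ll t\ll N^{2/3}$. Ledoux and Rider \cite{LR} obtained the exponents. Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK} obtained the constants, with $\beta\ge1$ in the right-tail upper bound, $t\le N^{1/6-\eps}$ in the left-tail upper bound, and $t\le N^{1/9-\eps}$ in the left-tail lower bound. See also \cite{EKS} for the right tail of unitary ensembles and \cite{Bas} for the next eigenvalues. The tridiagonal models used in \cite{LR,BBBK,Bas} do not accommodate a full-rank deformation.

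We study the model
\begin{equation}\label{eq:model}
 M_N=\diag(\xi_1,\dots,\xi_N)+A_NW_N,\qquad A_N=\alpha_NN^{1/6}.
\end{equation}
Here the $\xi_j$ are i.i.d.\ with law $\mu$, and $W_N$ is an independent real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix with density proportional to $e^{-\beta N\Tr W^2/4}$. For other $\beta>0$ the eigenvalues are replaced by Dyson Brownian motion started from the diagonal; see Section~\ref{sec:loop}. Let $\lambda_N$ be the largest eigenvalue and set
\begin{equation}\label{eq:Z}
 Z_N=\frac{\sqrt N}{\alpha_N}(\lambda_N-R_N),
\end{equation}
with the centering $R_N\sim2A_N$ defined below. For $\beta=2$, fixed $\alpha_N=\alpha$, and centered $\mu$ with variance $\sigma^2$ and seven moments, Johansson \cite{Joh} showed that the limit law is the convolution of the Tracy--Widom law with a Gaussian of variance $\sigma^2/\alpha^2$. The Gaussian is the displacement of the edge by the diagonal.

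Wang and Yang \cite{WY} proved that the tail rates of $Z_N$ are the infimal convolutions of \eqref{eq:TW} with this Gaussian rate. They assume $\beta=2$, $\alpha_N=N^{o(1)}$, an exponential moment, and $t^3=o(\log N)$. They list the removal of each of these four restrictions as a direction for further work.

Theorem~\ref{thm:main} removes all four. The formulas of \cite{WY} do not remain true on the whole range. On the right, one diagonal entry of size $A_N$ can be cheaper than any collective deviation. On the left, the displacement leaves its Gaussian regime. With these two effects included, we get matching bounds for all $t=o(N^{2/3})$. They rest on Theorem~\ref{thm:quenched}, which establishes \eqref{eq:TW} on the whole range for deterministic diagonals. For the zero diagonal it extends the Hermite results of \cite{BBBK} to the range expected there, for every $\beta>0$.

Left-tail probabilities in this range can be as small as $e^{-o(N^2)}$, so we do not compare with the limit law. The upper bounds come from exact loop equations, which we derive with Dunkl operators; these operators were used at the soft edge, in a different way, in \cite{GXZ,KX}. Our local law adapts the high-moment method of Bourgade, Mody and Pain \cite{BMP}, and loop equations with a wall appear in \cite{BEMN}. The lower bounds come from changes of variables, in the spirit of \cite{Tal,Shch,BFG}. The dependence of the density on the diagonal is through a log-convex factor, and this factor drops out of the cost. The final convolution step follows the scheme of \cite{WY}.

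Section~\ref{sec:main} contains the statements. Sections~\ref{sec:loop}--\ref{sec:tails} treat a deterministic diagonal, Section~\ref{sec:shift} treats the displacement, and Section~\ref{sec:proof} combines them. Section~\ref{sec:end} records what is left open, and Appendix~\ref{app} evaluates one integral.

\section{Main results}\label{sec:main}

The parameter $\beta>0$ is fixed. We write $\av{x}=N^{-1}\sum_ix_i$ for $x\in\mathbb C^N$, and operations on vectors are coordinatewise. The divided difference of $\phi$ is $\phi[y,y']=(\phi(y)-\phi(y'))/(y-y')$, with $\phi[y,y]=\phi'(y)$. Constants $c,C>0$ may depend on fixed parameters, but not on $N$ or on the diagonal.

\subsection{Assumptions and centering}

\begin{assumption}\label{ass:mu}
The law $\mu$ is not a point mass, and $A_N\to\infty$.
\end{assumption}

Fix $\tau\in(0,1)$. Let $\mu_N$ be $\mu$ conditioned on $(-\infty,\tau A_N]$, and let $\hP,\hE$ refer to the model with diagonal law $\mu_N$. By bounded convergence, for large $N$ there is a unique $w_N>\tau$ such that
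\[
 H=(w_N-\xi_1/A_N)^{-1}\quad\text{satisfies}\quad\hE H^2=1,
\]
and $w_N\to1$. Define
\[
 R_N=A_N(w_N+\hE H),\quad \zeta_N=A_N(H-\hE H),\quad
 \sigma_N^2=\hE\zeta_N^2,\quad \Lambda_N(s)=\log\hE e^{s\zeta_N},
\]
and let $\Lambda_N^*$ be the Legendre transform of $\Lambda_N$. If $\mu$ is centered with variance $\sigma^2<\infty$, then $A_N(H-1/w_N)=\xi_1H/w_N$ and dominated convergence give
\begin{equation}\label{eq:zeta}
 \zeta_N=\xi_1H/w_N+o(1)\ge\xi_1/w_N^2-o(1),\qquad\sigma_N\to\sigma,
\end{equation}
with deterministic $o(1)$ terms.

\begin{assumption}\label{ass:t}
The scale $t_N$ satisfies $t_N\to\infty$, $\alpha_Nt_N/\sigma_N\to\infty$ and $t_N=o(N^{2/3})$.
\end{assumption}

The first two conditions say that $t_N$ exceeds both typical fluctuations. The third excludes macroscopic deviations, for which \eqref{eq:TW} is already wrong in the undeformed model \cite{BDG,DM}.

\subsection{The full phase diagram}

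Put $\cG_\pm(y)=N\Lambda_N^*(\pm\alpha_Ny/\sqrt N)$ for $y\ge0$, and
\begin{equation}\label{eq:rates}
\begin{aligned}
 I_N^\pm(t)&=\inf_{0\le u\le t}\bigl\{\cT_\pm(u)+\cG_\pm(t-u)\bigr\},\\
 J_N^\pm(t)&=\inf_{0\le u\le t}\Bigl\{\cT_\pm(u)+\frac{\alpha_N^2(t-u)^2}{2\sigma_N^2}\Bigr\}.
\end{aligned}
\end{equation}
These functions are convex, nonnegative and zero at $0$. For $c\ge1$ we have
\begin{equation}\label{eq:convex}
 I_N^\pm(ct)\ge cI_N^\pm(t),\qquad cJ_N^\pm(t)\le J_N^\pm(ct)\le c^3J_N^\pm(t).
\end{equation}
Finally, let $\pi_N(r)=N\mu((rA_N,\infty))$ be the mean number of entries above $rA_N$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:mu} and~\ref{ass:t} hold, and fix $\eps\in(0,1)$ and $\tau'>1$. For all large $N$,
\begin{gather}
 \max\Bigl\{e^{-J_N^+((1+\eps)t_N)},\ \tfrac12\min(1,\pi_N(\tau'))\Bigr\}
 \le\Prob(Z_N>t_N)\le e^{-J_N^+((1-\eps)t_N)}+\pi_N(\tau),\label{eq:right}\\
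 e^{-I_N^-((1+\eps)t_N)-(1+\eps)\pi_N(\tau)}
 \le\Prob(Z_N<-t_N)\le e^{-I_N^-((1-\eps)t_N)-\pi_N(\tau')}.\label{eq:left}
\end{gather}
\end{theorem}

The levels $\tau<1<\tau'$ may be arbitrarily close to $1$. For $\beta=2$ and $t_N=a_Nx$, the six limits in the main theorem of \cite{WY} are the three regimes of each of the relations
\begin{align}
 -\log\Prob(Z_N>t_N)&\sim J_N^+(t_N),\tag{R}\label{R}\\
 -\log\Prob(Z_N<-t_N)&\sim J_N^-(t_N).\tag{L}\label{L}
\end{align}
The next result says how far they extend and what replaces them.

\begin{corollary}\label{cor}
Suppose in addition that $\mu$ is centered with finite variance and that $\pi_N(\tau)=O(1)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Relation \eqref{R} holds if $-\log\pi_N(r)\ge(1-o(1))J_N^+(t_N)$ for $r=\tau$, and only if this inequality holds for every $r>1$. If $-\log\mu((y,\infty))\sim by^p$ as $y\to\infty$, with $b,p>0$, and $A_N^p/\log N\to\infty$, then
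\[
 -\log\Prob(Z_N>t_N)\sim\min\{J_N^+(t_N),\,bA_N^p\}.
\]
\item Relation \eqref{L} holds in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha_N^2t_N=o(N^{1/3})$;
\item $\E e^{-\kappa\xi_1}<\infty$ for some $\kappa>0$, and $\min(t_N^3,\alpha_N^2t_N^2)=o(N)$;
\item $\mu$ is Gaussian.
\end{enumerate}
\item Let $\Lambda^*$ be the Cram\'er transform of $\mu$. If $\alpha_Nt_N/\sqrt N\to y\in(0,-\inf\supp\mu)$ and $t_N^3/N\to b\in(0,\infty]$, then, with $\infty\cdot0=0$,
\[
 -\frac1N\log\Prob(Z_N<-t_N)\longrightarrow
 \inf_{0\le u\le1}\Bigl\{\frac{\beta b}{24}u^3+\Lambda^*\bigl(-(1-u)y\bigr)\Bigr\}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:center}
The number $R_N/A_N$ is the minimum of $w+\int(w-\xi/A_N)^{-1}\dd\mu_N(\xi)$ over $w$ near $1$. Changing the truncation therefore changes it by at most a constant times the total variation distance of the truncated laws. Under the hypotheses of \cite{WY}, their centering and ours differ by a superpolynomially small amount, $J_N^\pm(t_N)=N^{o(1)}$, and $\pi_N(\tau)\le\exp(-N^{1/7})$ for large $N$. Parts (a) and (b)(i) thus contain their theorem.
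\end{remark}

\begin{remark}
Take $\alpha_N=\alpha$ fixed and $\mu$ a Laplace law. Then \eqref{R} holds for $t_N\ll N^{1/9}$ and fails for $t_N\gg N^{1/9}$. Relation \eqref{L} holds for $t_N\ll N^{1/2}$, and at $t_N=xN^{1/2}$ the rate is $N\Lambda^*(-\alpha x)$. For Gaussian $\mu$ the right threshold is $N^{2/9}$, and for $\mu$ bounded above there is no outlier phase.
\end{remark}

\subsection{Deterministic diagonals}

For $d\in\R^N$, let $\bP_d$ be the eigenvalue law of $\diag(d)+W_N$, defined for all $\beta$ in \eqref{eq:density}, and let $\lambda_*$ be the largest eigenvalue. Put $\cF(\omega)=\omega+\av{(\omega-d)^{-1}}$, and let $w=w(d)$ be the minimizer of $\cF$ on $(\max_id_i,\infty)$. Define
\[
 E=E(d)=\cF(w),\qquad h_i=(w-d_i)^{-1},\qquad\gamma=\gamma(d)=\av{h^3}.
\]
Then $\av{h^2}=1$. We call $d$ \emph{$K$-regular} if $\max_ih_i\le K$; in that case $1\le\gamma\le K$. No lower bound on the $d_i$ is imposed. For $d=0$ one has $w=\gamma=1$ and $E=2$.

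\begin{theorem}\label{thm:quenched}
For $\beta>0$, $K\ge1$ and $\eps>0$ there are $t_0,c_0>0$ such that, for all $N$, all $K$-regular $d\in\R^N$, all $t_0\le t\le c_0N^{2/3}$ and both signs,
\[
 e^{-(1+\eps)\cT_\pm(t)}\le
 \bP_d\bigl(\pm N^{2/3}\gamma^{-1/3}(\lambda_*-E)>t\bigr)
 \le e^{-(1-\eps)\cT_\pm(t)}.
\]
\end{theorem}

\section{The conditional law and its loop equations}\label{sec:loop}

Let $s_{ij}$ exchange two coordinates, let $\Delta(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$, and let
\[
 T_if=\partial_if+\frac\beta2\sum_{j\ne i}\frac{f-f\circ s_{ij}}{\lambda_i-\lambda_j}
\]
be the Dunkl operators. We use the following facts about them and the Dunkl kernel $\mathsf E$; see \cite{Ros03}, and \cite{Ros99} for (D2).
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item $\mathsf E(x,y)=\mathsf E(y,x)$ is analytic and invariant under simultaneous permutations of $x$ and $y$. Moreover, $\mathsf E(cx,y)=\mathsf E(x,cy)$ and $T_i\mathsf E(x,\cdot)=x_i\mathsf E(x,\cdot)$.
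\item $\mathsf E(x,\cdot)$ is the Laplace transform of a probability measure on the convex hull of the permutations of $x$.
\item $\int(T_if)g\Delta^\beta=-\int f(T_ig)\Delta^\beta$ for Schwartz $f$ and $g\in C_b^1$.
\item There is $c_N$, independent of $d$, such that
\begin{equation}\label{eq:density}
 c_N\Delta(\lambda)^\beta\,\mathsf g(d,\lambda),\qquad
 \mathsf g(d,\lambda)=e^{-\beta N(|d|^2+|\lambda|^2)/4}\,\mathsf E\bigl(\tfrac{\beta N}2d,\lambda\bigr),
\end{equation}
is a probability density in $\lambda\in\R^N$.
\end{enumerate}
We let $\bP_d$ have density \eqref{eq:density} and set $\lambda_*=\max_i\lambda_i$. After ordering, this is the law at a fixed time of Dyson Brownian motion started from $d$. For $\beta=1,2$, the average of $\mathsf E$ over permutations is the orthogonal or unitary spherical integral \cite{dJ}, so the ordered $\lambda_i$ have the law of the eigenvalues of $\diag(d)+W_N$. For every $\beta$, the model \eqref{eq:model} means that $\lambda_N=A_N\lambda_*$ with $d=\xi/A_N$.

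\begin{lemma}\label{lem:loop}
Let $\phi$ on $\R$ and $\Phi$ on $\R^N$ be bounded and Lipschitz, with $\Phi$ symmetric. For each $i$,
\begin{gather}
 \bE_d[(\lambda_i-d_i)\phi(\lambda_i)\Phi]
 =\frac1N\bE_d\Bigl[\Phi\sum_{j\ne i}\phi[\lambda_i,\lambda_j]
 +\frac2\beta\bigl(\phi'(\lambda_i)\Phi+\phi(\lambda_i)\partial_i\Phi\bigr)\Bigr],\label{eq:stein}\\
 \partial_{d_i}\bE_d\Phi=\bE_d\partial_i\Phi.\label{eq:dderiv}
\end{gather}
If $B$ is closed, symmetric and stable under decreasing coordinates, then $\bP_d(B)$ is nonincreasing in each $d_i$.
\end{lemma}

\begin{proof}
By (D1), $T_i^\lambda\mathsf g=\frac{\beta N}2(d_i-\lambda_i)\mathsf g=-T_i^d\mathsf g$. By (D2), $\mathsf g(d,\cdot)$ is Schwartz. Hence (D3) and mollification give
\[
 \bE_dT_if=\tfrac{\beta N}2\bE_d[(\lambda_i-d_i)f]=T_i^d\bE_df
\]
for bounded Lipschitz $f$. The choice $f=\phi(\lambda_i)\Phi$ gives \eqref{eq:stein}. The choice $f=\Phi$ gives \eqref{eq:dderiv}, since $\bE_d\Phi$ is symmetric in $d$. For the last claim apply \eqref{eq:dderiv} to $(1-k\operatorname{dist}(\cdot,B))_+$ and let $k\to\infty$.
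\end{proof}

Write $G_i=G_i(z)=(z-\lambda_i)^{-1}$ and $m=m(z)=\av G$. With $\phi(y)=(z-y)^{-1}$, identity \eqref{eq:stein} becomes
\begin{equation}\label{eq:loop}
 \bE_d\bigl[((z-m-d_i)G_i-1)\Phi\bigr]
 =\frac1N\bE_d\Bigl[\Bigl(\frac2\beta-1\Bigr)G_i^2\Phi+\frac2\beta G_i\partial_i\Phi\Bigr].
\end{equation}
This also holds for real $z>x$ when $\Phi$ vanishes on $\{\lambda_*\ge x\}$, because $\phi$ may then be modified above $x$. We may use a different symmetric $\Phi$ for each $i$.

\section{A local law at the edge}\label{sec:local}

In this section and the next, $d$ is $K$-regular, we drop the subscript $d$, and $\|\cdot\|_q$ is the norm of $L^q(\bP)$. We need a local law without logarithmic losses, since $t$ may diverge arbitrarily slowly.

For $\Im z>0$ the equation $\cF(\omega)=z$ has a unique solution $\omega(z)$ in the upper half-plane, and it is analytic \cite{Biane}. For real $x>E$, its boundary value $\omega(x)$ is the solution larger than $w$. Set
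\[
 \fm(z)=z-\omega(z),\qquad\sfs(z)=\min(1,|z-E|^{1/2}).
\]

\begin{lemma}\label{lem:omega}
If $0<\arg(z-E)\le2\pi/3$, then $\omega=\omega(z)$ satisfies
\[
 |\omega-d_i|^{-1}\le2K,\qquad|\cF'(\omega)|\le C\sfs(z),\qquad
 |\omega'(z)|\le\frac{\Im\omega}{\Im z}\le\frac C{\sfs(z)}.
\]
If also $|z-E|\le1$, then $\omega=w+\sqrt{(z-E)/\gamma}+O(|z-E|)$.
\end{lemma}

\begin{proof}
Let $v=\omega-w$ and $\vartheta=\arg v\in(0,\pi)$. Since $\av{h^2}=1$,
\begin{equation}\label{eq:F}
 \cF(w+v)-E=\Bigl\langle\frac{v^2h^3}{1+vh}\Bigr\rangle.
\end{equation}
Every summand has argument in $(\vartheta,2\vartheta)$, and hence so does $z-E$. Thus $\vartheta\le\arg(z-E)\le2\pi/3$, which gives $|1+vh_i|\ge(1+|v|h_i)/2$ and the first bound. The summands lie in a cone of opening at most $2\pi/3$, so $|z-E|\asymp|v|^2/(1+|v|)$ and $\sfs(z)\asymp|v|/(1+|v|)$. Now $\cF'(\omega)=\av{h^2(1-(1+vh)^{-2})}$ gives the second bound. The third follows from the Schwarz--Pick lemma and $\Im\omega\le|v|\arg(z-E)\le C|v|\Im z/|z-E|$. The expansion follows from $z-E=\gamma v^2(1+O(|v|))$ and $\Im v>0$.
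\end{proof}

\begin{proposition}\label{prop:local}
Let $z=x+\ii\eta$ with $x\ge E$ and $0<\eta\le1$, and let $1\le q\le N^2\eta^3$. Then
\[
 \|m(z)-\fm(z)\|_q\le\frac{C\eta}{\sfs(z)}\Bigl(\frac q{N^2\eta^3}\Bigr)^{1/2},
 \qquad\|\av{|G(z)|^2}\|_q\le\frac C{\sfs(z)}.
\]
\end{proposition}

\begin{proof}
\emph{Stability.} For any $\eta>0$ put
\[
 \hat\omega=z-m,\quad\hat h_i=(\hat\omega-d_i)^{-1},\quad
 D=\cF(\hat\omega)-z=\av{\hat h}-m,\quad X=X(\eta)=|D|/\eta.
\]
Since $\Im\hat\omega\ge\eta$, we have $X\le2/\eta^2$. If $X\le1/2$, then $\hat\omega=\omega(z+D)$, and the disc of radius $\eta/2$ about $z$ lies in the sector of Lemma~\ref{lem:omega}. Using $|m'|\le\av{|G|^2}\le\Im\hat\omega/\eta$ and $D'=\cF'(\hat\omega)(1-m')-1$, we get on $\{X\le1/2\}$, with $\sfs=\sfs(z)$,
\begin{equation}\label{eq:stable}
 |\hat h_i|\le C,\quad|\cF'(\hat\omega)|\le C\sfs,\quad\av{|G|^2}\le\frac C\sfs,\quad
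 |m-\fm|\le\frac{C\eta X}\sfs,\quad|D'(z)|\le C.
\end{equation}
By the last bound and continuity, there is $c_1>0$ such that
\begin{equation}\label{eq:cont}
 X((1+c_1)\eta)\le1/8\quad\Longrightarrow\quad X(\eta)\le1/4.
\end{equation}

\emph{Moments.} Suppose that $\eta\le4$ and $n_\eta=N\eta^{3/2}\ge1$, so that $N\eta\ge1$ and $\sfs\ge\sqrt\eta/2$. Let $\chi\ge0$ be Lipschitz and vanish on $[1/2,\infty)$. Apply \eqref{eq:loop} with $\Phi=\hat h_i\overline D\chi(X)/\eta^2$ and average over $i$. The left side is $-\bE[X^2\chi]$. We have $\partial_i\hat h_i=\hat h_i^2G_i^2/N$ and $\partial_iD=-\cF'(\hat\omega)G_i^2/N$. So \eqref{eq:stable} and $|G_i|\le1/\eta$ yield
\[
 \bE[X^2\chi]\le Cn_\eta^{-1}\bE[X\chi]+Cn_\eta^{-2}\bE[\chi+X|\chi'|].
\]
The first term on the right is absorbed by Young's inequality. Put $U=\min(1,8X)$. For an integer $k\ge1$ take $\chi=U^{2k-2}\chi_0$, where $\chi_0$ is $1$ on $[0,1/4]$ and decreases linearly to $0$ at $1/2$. Then $\bE U^{2k}\le Ckn_\eta^{-2}\bE U^{2k-2}+C\bP(X>1/4)$, and therefore
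\begin{equation}\label{eq:U}
 \bE U^{2k}\le(C_1k/n_\eta^2)^k+C_1\bP(X>1/4).
\end{equation}
Let $p(\eta)=\bP(X(\eta)>1/8)$. Taking $k=\lfloor n_\eta^2/(eC_1)\rfloor$ and using \eqref{eq:cont}, we get
\[
 p(\eta)\le Ce^{-cn_\eta^2}+C_1p((1+c_1)\eta);
\]
this is trivial if $k=0$. Since $p(\eta)=0$ for $\eta\ge4$, iteration gives $p(\eta)\le Ce^{-cn_\eta^2}$. Returning to \eqref{eq:U}, we find $\|U\|_q\le C\sqrt q/n_\eta$. By \eqref{eq:stable}, this proves the first estimate on the event $\{X\le1/8\}$.

\emph{The exceptional event.} Let $j$ be the least nonnegative integer with $X(2^j\eta)\le1/8$, and let $z_j=x+\ii2^j\eta$. Since $|G_i(z)|\le2^j|G_i(z_j)|$, we have $|m(z)-m(z_j)|\le4^j\eta\av{|G(z_j)|^2}$. Hence \eqref{eq:stable} at $z_j$ and Lemma~\ref{lem:omega} give $|m(z)-\fm(z)|\le C4^j\eta/\sfs$. The event $\{j\ge1\}$ thus contributes at most
\[
 \frac{C\eta}\sfs\sum_{j\ge1}4^j\exp(-c8^{j-1}n_\eta^2/q)\le\frac{C\eta}\sfs\frac{\sqrt q}{n_\eta}
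\]
to the norm. The second estimate follows from the first, because $\av{|G|^2}=|\Im m|/\eta$ and $|\Im\fm|\le C\eta/\sfs$.
\end{proof}

We transfer these estimates to rare events by H\"older's inequality. If $0\le\Phi\le1$ and $\bE\Phi\ge e^{-Bq}$, then for $1\le k\le q$ and any random variable $V$,
\begin{equation}\label{eq:holder}
 \bE[\Phi|V|^k]\le e^{Bk}\|V\|_q^k\,\bE\Phi.
\end{equation}

\section{Conditional tails on the whole range}\label{sec:tails}

Consider any sequence of $K$-regular diagonals and any sequence $\delta\to0$ with $n=N\delta^{3/2}\to\infty$. Theorem~\ref{thm:quenched} is equivalent to the assertion that, along every such sequence,
\begin{equation}\label{eq:goal}
 -\log\bP(\lambda_*>E+\delta)\sim\frac{2\beta n}{3\sqrt\gamma},\qquad
 -\log\bP(\lambda_*<E-\delta)\sim\frac{\beta n^2}{24\gamma}.
\end{equation}
We prove the four bounds in turn. In each, $\eps>0$ is small and fixed, and is sent to zero at the end.

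\subsection{Upper bound for the right tail}

The following lemma says that an exponential weight of subcritical slope cannot pull the top particle beyond $E+\delta$.

\begin{lemma}\label{lem:step}
Let $x=E+\delta$, $\eta=\delta n^{-3/10}$ and $\theta=(1-\eps)\beta N\sqrt{\delta/\gamma}$. Let $\Theta:\R\to[0,1]$ be Lipschitz with $0\le\Theta'\le\theta\Theta$. For large $N$,
\[
 \bE\Theta(\lambda_*)\le2\,\bE[\Theta(\lambda_*)\one_{\{\lambda_*<x+\eta\}}]+\exp(-n^{11/10}).
\]
\end{lemma}

\begin{proof}
Put $z=x+\ii\eta$, $q=N^2\eta^3=n^{11/10}$ and $L=n^{1/5}$. Write $\Theta=\Theta(\lambda_*)$ and assume $\bE\Theta\ge e^{-q}$. Let $b=\omega(x)$, $a=b-2\theta/(\beta N)$, $h^a=(a-d)^{-1}$ and $h^b=(b-d)^{-1}$. By Lemma~\ref{lem:omega}, $a+b-2w=2\eps\sqrt{\delta/\gamma}+O(\delta)$. Hence $0<h_i^a,h_i^b\le2K$ and
\begin{equation}\label{eq:gap}
 1-\av{h^ah^b}=\gamma(a+b-2w)+O(\delta)\ge\eps\sqrt\delta.
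\end{equation}

\emph{Error terms.} Let $r(y)=\eta^2/|z-y|^2$, $r_i=r(\lambda_i)$, and
\[
 \cE=\eta+|m(z)-\fm(x)|+\frac L\eta\av r+\frac N{L\eta}\av r^2+\av{(\Re G)_-}.
\]
We claim that $\|\cE\|_{q/2}=o(\sqrt\delta)$. Proposition~\ref{prop:local} gives $\|\av r\|_q\le C\eta^2/\sqrt\delta$ and, with Lemma~\ref{lem:omega}, $\|m(z)-\fm(x)\|_q\le C\eta/\sqrt\delta$. So the first four terms have norm $O(n^{-1/10}\sqrt\delta)$. For the last one,
\[
 (\Re G_i)_-\le\eta+8\int_0^{2/\eta}\frac{\eta|G_i(z+s)|^2}{s+\eta}\dd s.
\]
This is trivial unless $u=\lambda_i-x\in(0,1/\eta)$, and then it suffices to integrate over $[u,u+\eta]$. By Minkowski's inequality and Proposition~\ref{prop:local},
\[
 \|\av{(\Re G)_-}\|_q\le C\eta\log(1/\eta)+C\eta\delta^{-1/2}\log n=o(\sqrt\delta).
\]

\emph{The restoring force.} Let $\phi(y)=\min\{1,(y-x)_+^2/\eta^2\}$ and $k(y)=(\Re\frac1{z-y})_++4Lr(y)/\eta$. For $y\ge y'$,
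\begin{equation}\label{eq:pair}
 \phi[y,y']\le\phi(y)k(y')+\frac4{L\eta}r(y)r(y').
\end{equation}
The left side vanishes unless $y>x$ and $y'\le x+\eta$. If $y'\le x-\eta$, it is at most $\phi(y)/(x-y')$, and $(x-y')^{-1}\le\Re\frac1{z-y'}+r(y')/\eta$. If $|y'-x|\le\eta$, then $r(y')\ge1/2$ and the left side is at most $2\sqrt{\phi(y)}/\eta$. In that case either $\phi(y)=1$, or $r(y)\ge1/2$ and we use $2\sqrt\phi\le L\phi+1/L$. This proves \eqref{eq:pair}. The same argument gives $\phi'\le4L\phi r/\eta+4r^2/(L\eta)$ and $\phi'\le4r/\eta$.

Write $\phi_i=\phi(\lambda_i)$, $k_i=k(\lambda_i)$, $S=\sum_i\phi_i$, $\Phi=\Theta/(1+S)$ and $\Upsilon=S\Phi$. Then $\Phi,\Upsilon\le\Theta$ and $\partial_i\Phi\le\theta\Phi$. Multiply \eqref{eq:stein} by $h_i^a$, sum over $i$, and use $\lambda_i\phi_i\ge x\phi_i$ and \eqref{eq:pair}. We obtain
\[
 \bE\Bigl[\Phi\sum_ih_i^a\phi_i\bigl(x-d_i-\av k-(b-a)\bigr)-\Upsilon\av{h^ak}\Bigr]\le C\bE[\Theta\cE].
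\]
Now $\av k\le x-b+C\cE$ and $\av{h^ak}\le\Re\av{h^aG}+C\cE$. Since $h_i^a(a-d_i)=1$,
\begin{equation}\label{eq:force}
 \bE[\Upsilon(1-\Re\av{h^aG})]\le C\bE[\Theta\cE].
\end{equation}

\emph{The weighted resolvent.} Apply \eqref{eq:loop} with the weight $\Upsilon$, multiply by $h_i^ah_i^b$, and average. The left side is
\[
 \bE\bigl[\Upsilon\bigl(\av{h^aG}-\av{h^ah^b}+(z-m-b)\av{h^ah^bG}\bigr)\bigr].
\]
Here $|z-m-b|\le\cE$ and $\av{|G|}\le2|m|+2\av{(\Re G)_-}\le C(1+\cE)$. For the right side, use $N\eta\to\infty$, $|G_i|\le1/\eta$ and $\sum_i|\partial_i\Upsilon|\le\Theta(\theta+4N\av r/\eta)$. They bound it by $C\bE[\Theta(\cE+\sqrt\delta/(N\eta))]$. Combining this with \eqref{eq:gap}, \eqref{eq:force} and \eqref{eq:holder}, we get
\[
 \eps\sqrt\delta\,\bE\Upsilon\le o(\sqrt\delta)\,\bE\Theta.
\]
The lemma follows, since $\Upsilon\ge\Theta/2$ when $\lambda_*\ge x+\eta$.
\end{proof}

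Fix an integer $J\ge2$. Put $\delta_j=j\delta/J$ and $\theta_j=(1-\eps)\beta N\sqrt{\delta_j/\gamma}$, and let
\[
 \Theta_j=\min\{1,\exp(\theta_j(\lambda_*-E-\delta_{j+1}))\},\qquad0\le j<J.
\]
Thus $\Theta_0=1$. Since $\theta_j\ge\theta_{j-1}$, on $\{\lambda_*<E+\delta_j+o(\delta)\}$ we have $\Theta_j\le e^{-\theta_j\delta/J+o(n)}\Theta_{j-1}$. Lemma~\ref{lem:step} at the scale $\delta_j$ therefore gives
\[
 \bE\Theta_j\le e^{-\theta_j\delta/J+o(n)}\bE\Theta_{j-1}+\exp(-cn^{11/10}),\qquad1\le j<J.
\]
Hence $\bP(\lambda_*>E+\delta)\le\bE\Theta_{J-1}\le\exp(-\sum_{j<J}\theta_j\delta/J+o(n))$. The sum is a Riemann sum for $(1-\eps)\frac{2\beta n}{3\sqrt\gamma}$. This proves the upper bound on the first probability in \eqref{eq:goal}.

\subsection{Upper bound for the left tail}

Let $x=E-(1-\eps)\delta$. Let $\Phi$ be a nonincreasing Lipschitz function of $\lambda_*$, equal to $1$ below $E-\delta$ and to $0$ above $x$. We move the diagonal along the fixed vector $h$:
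\[
 d(s)=d-sh,\qquad\Pi(s)=\bE_{d(s)}\Phi,\qquad0\le s\le(1-2\eps)\delta/\gamma.
\]
By \eqref{eq:dderiv}, $\Pi'=-\sum_ih_i\bE_{d(s)}\partial_i\Phi\ge0$. We may assume $\Pi(0)\ge e^{-\beta n^2}$, so that \eqref{eq:holder} applies with $q=n^2$ for every $s$.

Since $w-Ks\le w(d(s))\le w$, the vector $h$ associated with $d(s)$ has entries $h_i(1+O(\delta))$. Thus $d(s)$ is $2K$-regular, and $E_s=E(d(s))$ has derivative $-\gamma+O(\delta)$. Put
\[
 g=E_s-x=(1-\eps)\delta-\gamma s+O(\delta^2)\asymp\delta,\qquad z=x+g/2.
\]
On the support of $\Phi$ we have $0<G_i\le2/g$. Let $\hat\omega=z-m(z)$, let $\omega^*$ be its projection on $[w-\delta^{1/4},w+\delta^{1/4}]$, and let $h_i^*=(\omega^*-d_i(s))^{-1}=h_i(1+o(1))$. Apply \eqref{eq:loop} for $d(s)$ with the weight $h_i^*\Phi$, and average over $i$. With $\cF_s$ the function associated with $d(s)$, the factor multiplying $\Phi$ on the left is
\[
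 z-\cF_s(\omega^*)+(\hat\omega-\omega^*)(\av{h^*G}-1)\le-\frac g2+C|\hat\omega-\omega^*|(1+m),
\]
because $\cF_s(\omega^*)\ge E_s$. On the right, $\partial_i\Phi\le0$ and $G_i|\partial_ih_i^*|\le CG_i^3/N\le CG_i^2$. Therefore
\begin{equation}\label{eq:pressure}
 \frac{4+o(1)}{\beta N^2g}\,\Pi'\ge\frac g2\,\Pi
 -C\bE_{d(s)}\Bigl[\Phi\Bigl(|\hat\omega-\omega^*|(1+m)+\frac{\av{G^2}}N\Bigr)\Bigr].
\end{equation}

Let $z'=E_s+\ii\delta$. On the support of $\Phi$ we have $G_i\le C|G_i(z')|$ and $|m(z)-m(z')|\le C\delta\av{|G(z')|^2}$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:omega}, the restrictions to this support of $\av{G^2}$ and of $V=|\hat\omega-w|$ have $L^q$ norms $O(\delta^{-1/2})$ and $O(\delta^{1/2})$. Moreover, $|\hat\omega-\omega^*|\le\delta^{-3/4}V^4$ and $m\le C+V$. By \eqref{eq:holder}, the last term of \eqref{eq:pressure} is $O(\delta^{5/4}+\delta/n)\Pi=o(\delta)\Pi$.

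Thus $(\log\Pi)'\ge(1-o(1))\beta N^2g^2/8$, uniformly in $s$. Integrating and using $\Pi\le1$, we obtain
\[
 -\log\bP(\lambda_*<E-\delta)\ge-\log\Pi(0)\ge\bigl((1-\eps)^3-\eps^3-o(1)\bigr)\frac{\beta n^2}{24\gamma}.
\]

\subsection{Lower bounds by change of variables}

In this subsection we replace \eqref{eq:density} by its average $p$ over permutations of $\lambda$. By (D2),
\[
 p(\lambda)=\Delta(\lambda)^\beta\exp\{-\beta N|\lambda|^2/4+\mathcal V(\lambda)\},
\]
where $\mathcal V$ is smooth, symmetric and convex, with bounded gradient. Set $F_i=\beta N\lambda_i/2-\partial_i\mathcal V$. Convexity gives, for $v\in\R^N$,
\begin{equation}\label{eq:cost}
 \log\frac{p(\lambda)}{p(\lambda+v)}\le\sum_iv_iF_i+\frac{\beta N}4|v|^2
 -\beta\sum_{i<j}\log\Bigl|1+\frac{v_i-v_j}{\lambda_i-\lambda_j}\Bigr|.
\end{equation}
Let $u_i=(E-\lambda_i)/\delta$. Since $\beta>0$, the density $p$ is absolutely continuous in each variable with integrable derivative. For $\phi\in C_b^1$, ordinary integration by parts gives
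\begin{equation}\label{eq:ibp}
 \bE\Bigl[\delta\sum_i\phi(u_i)F_i\Bigr]=-\bE\Bigl[\sum_i\phi'(u_i)+\beta\sum_{i<j}\phi[u_i,u_j]\Bigr].
\end{equation}
This identity removes $\mathcal V$ from the mean of \eqref{eq:cost}. What remains depends only on the typical edge density $\varrho(u)=\sqrt{u_+}/\pi$. Direct integration shows that, as $R\to\infty$,
\begin{equation}\label{eq:stieltjes}
 \int_0^R\frac{\varrho(u)}{u+c}\dd u=\frac{2\sqrt R}\pi-\sqrt c+o(1),\qquad c\notin(-\infty,0],
\end{equation}
and that, for $0<u<R$,
\begin{equation}\label{eq:hilbert}
 \mathcal H_R(u):=\mathrm{p.v.}\!\int_0^R\frac{\varrho(u')}{u-u'}\dd u'
 =-\frac{2\sqrt R}\pi+\frac{\sqrt u}\pi\log\frac{\sqrt R+\sqrt u}{\sqrt R-\sqrt u}.
\end{equation}

\begin{lemma}\label{lem:edge}
Let $\phi$ on $\R$ and $\cK$ on $\R^2$ be continuous, with $(1+u^2)\phi(u)$ and $(1+u^2)(1+u'^2)\cK(u,u')$ bounded. Then, in $L^2(\bP)$,
\[
 \frac{\sqrt\gamma}n\sum_i\phi(u_i)\to\int\phi\varrho,\qquad
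 \frac\gamma{n^2}\sum_{i,j}\cK(u_i,u_j)\to\iint\cK\,\varrho\otimes\varrho.
\]
\end{lemma}

\begin{proof}
Let $\nu=\sqrt\gamma\,n^{-1}\sum_i\delta_{u_i}$. For fixed $y>0$, Proposition~\ref{prop:local} and Lemma~\ref{lem:omega} give, in every $L^k$ with $k<\infty$,
\[
 \int\frac{\nu(\mathrm du)}{u+\ii y}=\sqrt{\gamma/\delta}\;m(E+\ii y\delta)=\sqrt{\gamma/\delta}\,(E-w)-\sqrt{\ii y}+o(1).
\]
Compare with \eqref{eq:stieltjes}. The first claim follows, in every $L^k$, for linear combinations of the functions $(u\pm\ii y)^{-1}$ whose coefficients sum to zero. These include $(1+u^2)^{-1}$ and $(1+u^2)^{-1}(u+\ii y)^{-1}$ for $y\ne1$. So the mass and the Stieltjes transform of $\nu/(1+u^2)$ converge, and this measure converges weakly in probability to $\varrho/(1+u^2)$. Its mass has bounded moments, which gives both claims.
\end{proof}

We shall also use the entropy inequality
\begin{equation}\label{eq:entropy}
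 \log P(B)\ge-\frac{\Ent(Q\,|\,P)+\log2}{Q(B)}.
\end{equation}

\emph{The left tail.} Let $\ell(y)=y-\log(1+y)\ge0$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:map}
There is $f\in C^1(\R)$ with $f(0)=1$, $f'\ge-1$, $|f(u)|\le C/(1+|u|)$ and $|f'(u)|\le C/(1+u^2)$, such that $\frac12\iint\ell(f[u,u'])\,\varrho\otimes\varrho=\frac1{24}$.
\end{lemma}

Take $\phi=(1-\eps)f$, and let $Q$ be the image of $\bP$ under the diffeomorphism $u_i\mapsto u_i+\phi(u_i)$. Use \eqref{eq:cost} with $v_i=-\delta\phi(u_i)$, include the Jacobian, and apply \eqref{eq:ibp}. This gives
\[
 \Ent(Q\,|\,\bP)\le\bE\Bigl[\beta\sum_{i<j}\ell(\phi[u_i,u_j])+\sum_i\ell(\phi'(u_i))+\frac{\beta N\delta^2}4\sum_i\phi(u_i)^2\Bigr].
\]
We have $\phi[u,u']\ge-1+\eps$ and $|\phi[u,u']|\le C(1+|u|)^{-1}(1+|u'|)^{-1}$, so Lemma~\ref{lem:edge} applies. The last two sums contribute $O(n+n^2\sqrt\delta)$. Since $\ell((1-\eps)y)\le\ell(y)$, the entropy is at most $(1+o(1))\beta n^2/(24\gamma)$.

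By the right-tail upper bound, $\min_iu_i\ge-o(1)$ in probability. The map $u+\phi(u)$ is increasing and equals $1-\eps$ at $0$. Hence $Q(\lambda_*<E-(1-2\eps)\delta)\to1$. Now \eqref{eq:entropy}, with $\delta/(1-2\eps)$ in place of $\delta$, proves the lower bound on the second probability in \eqref{eq:goal}.

\smallskip
\emph{The right tail.} Fix a smooth $\phi\ge0$, not identically zero, with compact support in $(-\eps,\eps)$. Let $B=\{\min_iu_i\ge-\eps\}$ and $S=\one_B\sum_i\phi(u_i)$. We know that $\bP(B)\to1$. Identity \eqref{eq:ibp} remains true with the factor $\one_B$ on both sides, since $\phi(u_i)\one_B=\phi(u_i)\prod_{j\ne i}\one_{\{u_j\ge-\eps\}}$.

Let $\lambda^+$ be $\lambda$ with its largest coordinate increased by $\delta$, and let $\mathcal C=\log(p(\lambda)/p(\lambda^+))$. The map $\lambda\mapsto\lambda^+$ is injective and volume preserving off a null set. It sends $\{S>0\}$ into $\{\lambda_*>E+(1-\eps)\delta\}$. Jensen's inequality under the density $S/\bE S$ gives
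\begin{equation}\label{eq:jensen}
 \log\bP(\lambda_*>E+(1-\eps)\delta)\ge\log\bE[e^{-\mathcal C}\one_{\{S>0\}}]
 \ge-\frac{\bE[S\mathcal C]}{\bE S}-\log\frac{\bE S^2}{(\bE S)^2}.
\end{equation}
By Lemma~\ref{lem:edge}, $\bE S\sim n\gamma^{-1/2}\int\phi\varrho$ and the last term is $o(1)$.

Since $\mathcal V$ is symmetric and convex, $\partial_i\mathcal V$ is largest at the index $*$ of the largest coordinate. Thus $F_*\le F_i+\eps\beta N\delta$ on $B$ whenever $\phi(u_i)>0$. Let $\mathsf L(u)=\log(1+(u+2\eps)^{-1})$ for $u\ge-\eps$, and extend it continuously so that $\mathsf L(u)=1/u$ for $u\le-1$. On $B$ we have $u_j-u_*\le u_j+2\eps$, so \eqref{eq:cost} yields
\[
 S\mathcal C\le\one_B\Bigl(\delta\sum_i\phi(u_i)F_i-\beta\sum_{i,j}\phi(u_i)\mathsf L(u_j)\Bigr)+CS(1+N\delta^2).
\]
By \eqref{eq:ibp}, $\bE[S\mathcal C]\le\beta\bE[\one_B\sum_{i,j}\cK(u_i,u_j)]+o(n^2)$, where
\[
 \cK(u,u')=-\tfrac12\bigl(\phi[u,u']+\phi(u)\mathsf L(u')+\phi(u')\mathsf L(u)\bigr).
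\]
The terms of order $1/u'$ cancel as $|u'|\to\infty$, so Lemma~\ref{lem:edge} applies to $\cK$. For $u\ge0$ we have $\mathsf L(u)=\int_{2\eps}^{1+2\eps}(u+c)^{-1}\dd c$. Hence \eqref{eq:stieltjes} and \eqref{eq:hilbert} give
\[
 \iint\cK\,\varrho\otimes\varrho=-\lim_{R\to\infty}\int\phi\varrho\,\Bigl(\mathcal H_R+\int_0^R\mathsf L\varrho\Bigr)
 =\int\phi\varrho\cdot\int_{2\eps}^{1+2\eps}\sqrt c\dd c.
\]
The right side of \eqref{eq:jensen} is therefore at least $-((1+2\eps)^{3/2}+o(1))\frac{2\beta n}{3\sqrt\gamma}$. This completes the proof of \eqref{eq:goal} and of Theorem~\ref{thm:quenched}.\qed

\subsection{A supercritical entry}

We also need a quantitative form, for all $\beta$, of the creation of an outlier.

\begin{lemma}\label{lem:spike}
For $\kappa>0$ there is $c=c(\beta,K,\kappa)>0$ with the following property for large $N$. If $d$ is $K$-regular, $d^+\ge d$ and $d_1^+\ge w(d)+3\kappa$, then $\bP_{d^+}(\lambda_*\le E(d)+c)\le e^{-cN}$.
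\end{lemma}

\begin{proof}
Write $z=\cF(w+\kappa)=E+3g$, so that $g\asymp1$ by \eqref{eq:F}. Let
\[
 B=\{\lambda_*\le E+2g,\ m(z)\le\fm(z)-\kappa\}.
\]
On $B$ we have $\Re m(z+\ii\eta)\le m(z)$, so $|m-\fm|\ge\kappa/2$ at $z+\ii\eta$ for a small fixed $\eta$. Proposition~\ref{prop:local} with $q=cN^2$ gives $\bP_d(B)\le e^{-cN^2}$. By Lemma~\ref{lem:loop}, the same holds for every larger diagonal.

Let $\Phi$ be a nonincreasing Lipschitz function of $\lambda_*$, equal to $1$ below $E+g$ and to $0$ above $E+2g$. Let $\Pi(y)$ be its mean when $d_1$ is replaced by $y\in[w+2\kappa,w+3\kappa]$. On the support of $\Phi$ we have $0<G_1\le1/g$ and $(z-m-y)G_1\le C\one_B$. So \eqref{eq:loop} with $i=1$ and \eqref{eq:dderiv} give
\[
 \frac2{\beta Ng}\Pi'(y)\le-(1-C/N)\Pi(y)+Ce^{-cN^2}.
\]
Either $\Pi(w+3\kappa)\le e^{-N}$, or $(\log\Pi)'\le-cN$ on the whole interval. In both cases $\Pi(w+3\kappa)\le e^{-cN}$, and monotonicity finishes the proof.
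\end{proof}

\section{Deviations of the edge displacement}\label{sec:shift}

We return to the random diagonal $d=\xi/A_N$ and work under $\hP$. Write $t=t_N$, $\delta=tN^{-2/3}$ and $H_j=(w_N-d_j)^{-1}$. For large $N$ we have $0<H_j\le K_0=2/(1-\tau)$. Define
\[
 Y=N^{2/3}\Bigl(E(d)-\frac{R_N}{A_N}\Bigr),\quad X=N^{2/3}(\av H-\hE H),\quad Q=N^{2/3}(\av{H^2}-1).
\]
Then $Z_N=Y+N^{2/3}(\lambda_*-E(d))$, and $\cG_\pm$ are the Chernoff exponents of $\pm X$. Call $d$ \emph{$\rho$-good} if $\max_jd_j\le\tau$ and $\av{|H-1|}\le\rho$.

\begin{lemma}\label{lem:good}
There is $C_0$ such that, for small $\rho$, every $\rho$-good $d$ is $2K_0$-regular and
\[
 |w(d)-w_N|+|\gamma(d)-1|\le C_0\rho,\qquad X-C_0\rho|Q|\le Y\le X.
\]
\end{lemma}

\begin{proof}
For $|v|\le1/(2K_0)$ and $k=2,3$ we have $\av{(w_N+v-d)^{-k}}=(1+v)^{-k}+O(\rho)$. This gives regularity and the first bound. The second follows from convexity, which gives $\cF(w_N)+(w(d)-w_N)\cF'(w_N)\le E(d)\le\cF(w_N)$.
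\end{proof}

\begin{lemma}\label{lem:rates}
Let $\varsigma=\sigma_N/\alpha_N$. Then $\cG_\pm(y)\sim y^2/(2\varsigma^2)$ whenever $0<y=o(N^{1/3}\varsigma^2)$. For fixed $a>0$, we have $I_N^\pm(at)\to\infty$ and $I_N^+(at)\sim J_N^+(at)$.
\end{lemma}

\begin{proof}
Since $|\zeta_N|\le K_0A_N$, we have $\Lambda_N(s)=\frac12\sigma_N^2s^2(1+O(A_N|s|))$ for $A_N|s|\le1$. Taking Legendre transforms gives the first claim and the bound $\cG_\pm(y)\ge c\min(y^2/\varsigma^2,N^{1/3}y)$. Hence $I_N^\pm(at)\to\infty$.

Let $y_0=\delta^{1/4}N^{1/3}\varsigma^2$. By convexity, both $\cG_+(y)$ and $y^2/(2\varsigma^2)$ have slope at least $\delta^{1/4}N^{1/3}/3\gg\sqrt t$ beyond $y_0$. The slope of $\cT_+$ on $[0,at]$ is $O(\sqrt t)$. So in both infima \eqref{eq:rates} the optimal displacement is at most $y_0$, where the two costs are equivalent.
\end{proof}

From now on $\rho=(\delta+\hE|H-1|)^{1/2}$, which tends to $0$.

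\begin{lemma}\label{lem:tilt}
Let $0\le y\le2t$ with $\cG_\pm(ay)<\infty$ for some $a>1$. For fixed $\eps>0$,
\[
 \log\hP(d\text{ is $\rho$-good},\ |Y\mp y|\le\eps t)\ge-(1+o(1))(\cG_\pm(y)+1).
\]
\end{lemma}

\begin{proof}
The hypothesis provides an exponential tilt of the law of $H$ that shifts its mean by $\pm yN^{-2/3}$. The tilted product law has relative entropy $\cG_\pm(y)$. A tilted law is stochastically comparable with the original one, so the mean of any $1$-Lipschitz function of $H$ changes by at most $2\delta$. Under the tilt, $|H-1|$ therefore has mean $o(\rho)$, and $H$ has variance at most $\sigma_N^2/A_N^2+C\delta$. It follows that $X$ has mean $\pm y$, that $Q$ has mean $O(t)$, and that both have variance $O(\varsigma^2+N^{1/3}\delta)=o(t^2)$. By Lemma~\ref{lem:good}, the event has tilted probability tending to $1$. Apply \eqref{eq:entropy}.
\end{proof}

For the left tail, the complement of the good event need not be negligible. We use monotonicity in $d$ to get around this.

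\begin{lemma}\label{lem:lower}
There is $U=U(d)\in[0,\infty]$ such that
\[
 \hP(U\ge y)\le3\exp\{-\cG_-(y/(1+C\rho))\},\qquad0\le y\le t,
\]
and such that, whenever $U<\infty$, some $4\rho$-good $d^\flat\le d$ has $Y(d^\flat)\ge-U$.
\end{lemma}

\begin{proof}
Let $\psi$ be nondecreasing and $1$-Lipschitz on $[0,K_0]$. Both $\psi(H)$ and $H-\psi(H)$ increase with $H$. By Chebyshev's association inequality and Jensen's inequality, the centered moment generating function of $\psi(H)$ is at most that of $H$. Hence
\begin{equation}\label{eq:chernoff}
 \hP\bigl(N^{2/3}(\av{\psi(H)}-\hE\psi(H))\le-y\bigr)\le e^{-\cG_-(y)}.
\end{equation}
Set $U=\infty$ if $\av{(1-H)_+}>\rho$. By \eqref{eq:chernoff} with $\psi=\min(H,1)$, and since $\rho/2\ge\delta$, this has probability at most $e^{-\cG_-(t)}$. Otherwise set $U=(4C_0\rho|Q|-X)_+$. The tail bound then follows from \eqref{eq:chernoff} with $\psi=(H\pm4C_0\rho H^2)/(1+8C_0K_0\rho)$.

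Suppose that $U<\infty$. If $\av{(H-1)_+}\le3\rho$, take $d^\flat=d$ and use Lemma~\ref{lem:good}. If not, lower the $H_j$ that exceed $1$ towards $1$ until $\av{(H-1)_+}=3\rho$. The resulting diagonal is $4\rho$-good. Since $\hE H\le1$, it has $X\ge2\rho N^{2/3}$ and $|Q|\le C\rho N^{2/3}$. Lemma~\ref{lem:good} gives $Y(d^\flat)\ge0$.
\end{proof}

\section{Proof of the full phase diagram}\label{sec:proof}

\begin{proposition}\label{prop:conv}
For fixed $\eps\in(0,1)$, both signs and large $N$,
\[
 e^{-I_N^\pm((1+\eps)t)}\le\hP(\pm Z_N>t)\le e^{-I_N^\pm((1-\eps)t)}.
\]
\end{proposition}

\begin{proof}
We may assume that $1/\eps$ is a large integer.

\emph{Upper bound.} For the left tail take $U$ from Lemma~\ref{lem:lower}. For the right tail take $U=X_+$, so that $\hP(U\ge y)\le e^{-\cG_+(y)}$, and discard the event that $d$ is not $\rho$-good. The variables $|H_j-1|$ are bounded with mean $o(\rho)$, so this event has probability at most $e^{-cN\rho}$. It is negligible because $N\rho\gg t^{3/2}\ge cI_N^+(t)$.

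In both cases, Theorem~\ref{thm:quenched}, Lemma~\ref{lem:good} and monotonicity in $d$ give
\[
 \bP_d(\pm Z_N>t)\le\exp\{-\cT_\pm((t-U-\eps t)_+)\}.
\]
Split according to $k\eps t\le U<(k+1)\eps t$ for $0\le k<1/\eps$, and $U\ge t$ for $k=1/\eps$. The $k$th part contributes at most
\[
 3\exp\bigl\{-\cG_\pm((k-1)_+\eps t)-\cT_\pm((1-(k+2)\eps)_+t)\bigr\}\le3e^{-I_N^\pm((1-3\eps)t)}.
\]
By \eqref{eq:convex} and Lemma~\ref{lem:rates}, the total is at most $e^{-I_N^\pm((1-4\eps)t)}$. Now rename $\eps$.

\emph{Lower bound.} Multiply an optimal splitting for $I=I_N^\pm((1+\eps)t)$ by $\kappa=(1+\eps/2)/(1+\eps)$. We obtain $u,y\ge0$ with
\[
 u+y=(1+\eps/2)t,\qquad\cT_\pm(u)+\cG_\pm(y)\le\kappa I,\qquad\cG_\pm(y/\kappa)<\infty.
\]
On the event of Lemma~\ref{lem:tilt}, with $\eps/8$ in place of $\eps$, it suffices that $\pm N^{2/3}(\lambda_*-E)>u-3\eps t/8$. If $u\ge\eps t/4$, Theorem~\ref{thm:quenched} shows that this has conditional probability at least $e^{-(1+o(1))\cT_\pm(u)}$. Otherwise the bound for the opposite tail shows that it has conditional probability tending to $1$. Thus $\log\hP(\pm Z_N>t)\ge-(1+o(1))\kappa I-C\ge-I$.
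\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:outlier}
 \Prob\bigl(\max_j\xi_j>\tau'A_N,\ Z_N\le t\bigr)\le2\pi_N(\tau')e^{-cN}.
\end{equation}
Condition on $\xi_1>\tau'A_N$ and put $d^-=(0,d_2\wedge\tau,\dots,d_N\wedge\tau)\le d$. For a small fixed $\rho_0$, Hoeffding's inequality shows that $d^-$ is $\rho_0$-good outside an event of probability $e^{-cN}$. In that case $w(d^-)\le1+C\rho_0$ and $E(d^-)\ge R_N/A_N-C\rho_0$. Apply Lemma~\ref{lem:spike} with $K=2K_0$ and $\kappa=(\tau'-1)/4$. Its constant does not depend on $\rho_0$, so for small $\rho_0$ it gives $\bP_d(Z_N\le t)\le e^{-cN}$. A union bound proves \eqref{eq:outlier}.

The law $\mu$ stochastically dominates $\mu_N$. By monotonicity,
\[
 \hP(Z_N>t)\le\Prob(Z_N>t)\le\hP(Z_N>t)+\pi_N(\tau).
\]
By \eqref{eq:outlier}, also $\Prob(Z_N>t)\ge1-e^{-\pi_N(\tau')}-2\pi_N(\tau')e^{-cN}\ge\frac12\min(1,\pi_N(\tau'))$. Proposition~\ref{prop:conv}, Lemma~\ref{lem:rates} and \eqref{eq:convex} now give \eqref{eq:right}.

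Since $\pi_N(\tau)=o(N)$, the lower bound in \eqref{eq:left} follows from
\[
 \Prob(Z_N<-t)\ge(1-\pi_N(\tau)/N)^N\,\hP(Z_N<-t).
\]
For the upper bound put $I=I_N^-((1-\eps)t)$ and $\hat p=\hP(Z_N<-t)$. Proposition~\ref{prop:conv} with $\eps/2$ and \eqref{eq:convex} give $\hat p\le e^{-(1+\eps/2)I}$. The law $\mu$ conditioned on $(-\infty,\tau'A_N]$ also dominates $\mu_N$. By monotonicity and \eqref{eq:outlier},
\[
 \Prob(Z_N<-t)\le\min\bigl\{\hat p,\ e^{-\pi_N(\tau')}\hat p+2Ne^{-cN}\bigr\}.
\]
Use the first term if $I\ge cN/2$ and the second otherwise. As $\pi_N(\tau')=o(N)$ and $I\to\infty$, the result is at most $e^{-I-\pi_N(\tau')}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim of (a) follows from \eqref{eq:right} and \eqref{eq:convex}. For the second, $-\log\pi_N(r)\sim br^pA_N^p$ for every $r>0$. By Remark~\ref{rem:center}, increasing $\tau$ changes $Z_N$ by $O(N^{-1/3})$. So we may let $\tau\uparrow1$ and $\tau'\downarrow1$.

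In (b) and (c) the terms $\pi_N$ in \eqref{eq:left} are negligible, and we only have to evaluate $I_N^-(at)$ for fixed $a$ near $1$. Case (i) is covered by Lemma~\ref{lem:rates}. In case (ii), \eqref{eq:zeta}, the bound $|\zeta_N|\le C(1+|\xi_1|)$ and dominated convergence give $\Lambda_N(-s)\sim\sigma^2s^2/2$ whenever $0<s=o(1)$. Hence $\cG_-(y)\sim\alpha_N^2y^2/(2\sigma^2)$ when $\alpha_N^2y^2=o(N)$. Choose $y_0$ with $J_N^-(t)\ll\alpha_N^2y_0^2\ll N$. A displacement above $y_0$ is optimal in neither infimum in \eqref{eq:rates}, so $I_N^-(at)\sim J_N^-(at)$.

Let $\Lambda$ be the cumulant generating function of $\mu$. By \eqref{eq:zeta}, dominated convergence and Fatou's lemma, $\Lambda_N(-s)\to\Lambda(-s)$ for every $s\ge0$, except possibly at the endpoint of the domain of $\Lambda$. For $0\le y<-\inf\supp\mu$, the suprema over $s\ge0$ defining $\Lambda_N^*(-y)$ and $\Lambda^*(-y)$ can be restricted to a fixed bounded interval. Since $\Lambda_N(-s)$ is monotone in $s$, a finite grid shows that $\Lambda_N^*(-y)\to\Lambda^*(-y)$. The convergence is locally uniform by monotonicity in $y$. This proves (c).

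Finally, let $\mu$ be Gaussian. Then $\Lambda_N(-s)\sim\sigma^2s^2/2$ whenever $0<s=o(A_N)$. Bounded $s$ was treated above. If $s\to\infty$, the upper bound follows from \eqref{eq:zeta}, and the lower bound by restricting to $-\sqrt{sA_N}\le\xi_1\le0$, where $H=1+o(1)$. Since $\alpha_Nt/\sqrt N=A_N\delta=o(A_N)$, the function $\cG_-$ is asymptotically quadratic on $[0,2t]$. This proves case (iii).
\end{proof}

\section{Concluding remarks}\label{sec:end}

Three mechanisms account for the moderate deviations of \eqref{eq:model}: the Tracy--Widom fluctuation about the conditional edge, the displacement of that edge by a sum of independent variables, and diagonal entries at or above the outlier threshold $A_N$.

Our estimates are logarithmic and do not identify prefactors. Theorem~\ref{thm:main} leaves an arbitrarily thin but fixed layer $(\tau A_N,\tau'A_N]$ unresolved. This matters when the logarithmic tail of $\mu$ varies abruptly near $A_N$, or when removing many outliers is the main cost of the left tail. Resolving the layer would require Theorem~\ref{thm:quenched} with $K\to\infty$. We have also not treated non-Gaussian Wigner matrices, for which the identities of Section~\ref{sec:loop} are not available.

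\appendix
\section{Proof of Lemma~\ref{lem:map}}\label{app}

We transport $\varrho$ monotonically to the density $(2y-1)/(2\pi\sqrt{y-1})$ on $(1,\infty)$, which is the edge form of the constrained density of Dean and Majumdar \cite{DM}. For $u\ge0$, let $T=T(u)\ge1$ solve
\[
 4T^3-3T-1=4u^3,\qquad\text{that is,}\qquad\tfrac13(2T+1)\sqrt{T-1}=\tfrac23u^{3/2}.
\]
Then $T(0)=1$ and $T'=4u^2/(4T^2-1)$. At infinity, $T=u+1/(4u)+O(u^{-2})$ and $T'=1+O(u^{-2})$. Put $f=T-u$ on $[0,\infty)$, and extend it to a $C^1$ function with $f'\ge-1$ that vanishes on $(-\infty,-1]$. It remains to evaluate the integral, which we call $\mathcal I$. It is finite by the decay of $f$ and the bound $T[u,u']\ge c\min(1,\max(u,u')^2)$.

For $a\in[1,2]$ put $T_a(u)=aT(u/a)$ and
\[
 \mathcal I_R(a)=\frac12\iint_{[0,R]^2}\ell(T_a[u,u']-1)\,\varrho\otimes\varrho.
\]
By scaling, $\mathcal I_R(a)=a^3\mathcal I_{R/a}(1)\to a^3\mathcal I$ as $R\to\infty$. Differentiating the cubic equation gives $\partial_aT_a(u)=\psi(u/a)$, where $\psi=1/(2T-1)$. Since $\psi[u,u']/T[u,u']=-2\psi(u)\psi(u')$, we obtain $\mathcal I_R'(a)=a^2\mathcal D(R/a)$, where
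\[
 \mathcal D(R)=\frac12\iint_{[0,R]^2}\bigl(\psi[u,u']+2\psi(u)\psi(u')\bigr)\varrho\otimes\varrho
 =\int_0^R\psi\mathcal H_R\varrho+\Bigl(\int_0^R\psi\varrho\Bigr)^2.
\]
The integrand in the double integral is bounded, which justifies the differentiation.

The substitution $y=T(u)$ gives $\int_0^R\psi\varrho=\sqrt{T(R)-1}/\pi$. Let
\[
 L(s)=\log\frac{1+\sqrt s}{1-\sqrt s}=2\sum_{k\ge0}\frac{s^{k+1/2}}{2k+1},\qquad\text{so that}\quad
 \int_0^1L(s)\dd s=2,\quad\int_0^1\frac{L(s)}s\dd s=\frac{\pi^2}2.
\]
By \eqref{eq:hilbert},
\[
 \pi^2\mathcal D(R)=\bigl(\sqrt{T(R)-1}-\sqrt R\bigr)^2+\int_0^R\Bigl(u\psi(u)-\frac12\Bigr)L(u/R)\dd u.
\]
The first term tends to $0$. The function $u(u\psi(u)-\frac12)$ is bounded and tends to $1/4$, so the second term tends to $\pi^2/8$ by dominated convergence. Hence $\mathcal D(R)\to1/8$, and
\[
 7\,\mathcal I=\lim_{R\to\infty}\bigl(\mathcal I_R(2)-\mathcal I_R(1)\bigr)=\int_1^2\frac{a^2}8\dd a=\frac7{24}.
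\]
Thus $\mathcal I=1/24$.\qed

\end{document}
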